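\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\bbR}{\mathbb{R}}
\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\xhat}{\hat{\vec{x}}}
\newcommand{\rmp}{RM$^+$}
\newcommand{\prmp}{PRM$^+$}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Simpler Regret Analysis via a Scalar Inequality:\\
Predictive Regret Matching, One Action at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Predictive regret matching (PRM) and predictive regret matching$^+$ (\prmp{})
are parameter-free regret minimizers that use a forecast of the next loss.
The main theorem of Farina, Kroer, and Sandholm identifies them with predictive
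follow-the-regularized-leader and predictive online mirror descent, run inside a
Blackwell approachability game, and bounds their regret by $\sqrt2$ times the
square root of the total squared prediction error. We give a short,
self-contained proof of the whole theorem. The regret bound is the sum, over
actions and rounds, of one inequality about three real numbers, which is checked
in two cases. Its proof uses no step size, no reduction between online problems,
and no smoothness or convexity of a potential. It treats both algorithms at once
and gives the best dimension-free constant, $1$, which was already known through
longer arguments.
\end{abstract}

\section{Introduction}

Large zero-sum extensive-form games, such as poker, are usually solved by
self-play. The \emph{counterfactual regret minimization (CFR)} framework
\citep{Zinkevich07} reduces this task to minimizing regret over one probability
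simplex at each decision point. The classical choices for that local problem are
\emph{regret matching (RM)} \citep{Hart00} and \emph{regret matching$^+$ (\rmp)}
\citep{Tammelin14}; the second was used to essentially solve heads-up limit Texas
hold'em \citep{Bowling15}. \citet{Farina21} added predictions to both, obtaining
PRM and \prmp{}, and found that CFR with \prmp{} outperforms earlier solvers on
most of their benchmarks. Variants of \prmp{} remain an active subject
\citep{Meng25,Zhang25,Nguyen26}.

There have been two approaches to the regret of these algorithms.
\citet{Farina21} pass from regret to \emph{Blackwell approachability}
\citep{Blackwell56}, and from there, extending \citet{Abernethy11}, to online
linear optimization over a cone. They prove separate regret bounds on that cone
for predictive \emph{follow-the-regularized-leader (FTRL)} and predictive
\emph{online mirror descent (OMD)}, show that the strategies do not depend on the
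step size, and tune the step size in hindsight. \citet{Flaspohler21}
independently took a similar route. \citet{DOrazio21} instead added predictions
to the Lagrangian hedging of \citet{Gordon07}. They control a potential function
by applying first its smoothness and then its convexity at the predicted regret
vector. Theirs is the shortest earlier proof that we know, and it improves the
constant from $\sqrt2$ to $1$.

We keep the classical quantity, the sum of the squared positive regrets, and
bound its growth in a single step. Each action is in one of two situations.
\begin{itemize}
\item Its predicted cumulative regret is at most zero. Then its actual cumulative
regret is at most the prediction error.
\item Its predicted cumulative regret is positive. Then its weight is not
thresholded, and it suffices to expand a square.
\end{itemize}
This case distinction is Lemma~\ref{lem:scalar}, and summing it gives the regret
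bound. The resulting proof is about as long as the textbook proof for RM
\emph{without} predictions. The identification with FTRL and OMD is a separate
short computation, on which the bound does not depend. Together they prove
Theorem~3 of \citet{Farina21} in full, and with it their Theorems~1 and~2, which
concern zero predictions. We also give a direct proof of their predictive
approachability result for general convex target sets.

\section{Regret Minimizers and Predictions}

Let $\Delta^n$ be the probability simplex in $\bbR^n$. We write
$[a]_+=\max\{a,0\}$. Positive parts and inequalities of vectors are taken
coordinatewise, and $\|\cdot\|$ is the Euclidean norm.

In round $t=1,2,\dots$ a decision maker sees a prediction $\vec m^t\in\bbR^n$,
plays $\vec x^t\in\Delta^n$, and sees a loss vector $\vec\ell^t\in\bbR^n$.
Predictions and losses are arbitrary and may depend on past play. With
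$\vec x^0=\vec1/n$, the \emph{instantaneous regret} and its prediction are
\[
  \vec u^t=\ip{\vec\ell^t}{\vec x^t}\vec1-\vec\ell^t,
  \qquad
  \vec v^t=\ip{\vec m^t}{\vec x^{t-1}}\vec1-\vec m^t .
\]
The \emph{regret} against $\xhat\in\Delta^n$ is
\[
  R^T(\xhat)=\sum_{t=1}^T\ip{\vec\ell^t}{\vec x^t-\xhat}
            =\Big\langle\xhat,\sum_{t=1}^T\vec u^t\Big\rangle .
\]
An algorithm is a \emph{regret minimizer} if its regret is sublinear in $T$
whenever the losses and predictions are bounded.

PRM and \prmp{} keep a vector $\vec z^t$, with $\vec z^0=\vec0$. In round $t$
they compute
\[
  \vec\theta^t=[\vec z^{t-1}+\vec v^t]_+
\]
and play $\vec x^t=\vec\theta^t/\|\vec\theta^t\|_1$, or any point of $\Delta^n$
if $\vec\theta^t=\vec0$. They then update
\[
  \vec z^t=\vec z^{t-1}+\vec u^t\quad\text{(PRM)},
  \qquad\qquad
  \vec z^t=[\vec z^{t-1}+\vec u^t]_+\quad\text{(\prmp)}.
\]
With $\vec m^t=\vec0$ for all $t$, these are RM and \rmp{}.

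\section{Blackwell Approachability, FTRL, and OMD}\label{sec:blackwell}

In an approachability game, Player~1 picks $\vec x^t$, Player~2 answers with
$\vec y^t$, and Player~1 receives a vector payoff $\vec u(\vec x^t,\vec y^t)$.
Player~1 wants the average payoff to approach a closed convex target set. An
action $\vec x$ \emph{forces} a halfspace if $\vec u(\vec x,\vec y)$ lies in it
for every $\vec y$.

The game $\Gamma$ associated with the simplex has actions $\vec x\in\Delta^n$ and
$\vec\ell\in\bbR^n$, payoff
$\vec u(\vec x,\vec\ell)=\ip{\vec\ell}{\vec x}\vec1-\vec\ell$, and target
$\bbR^n_{\le0}$. For $\vec\theta\ge\vec0$,
\begin{equation}\label{eq:force}
  \ip{\vec\theta}{\vec u(\vec x,\vec\ell)}
  =\big\langle\vec\ell,\ \|\vec\theta\|_1\vec x-\vec\theta\big\rangle .
\end{equation}
So $\vec x$ forces $H_{\vec\theta}=\{\vec w:\ip{\vec\theta}{\vec w}\le0\}$ exactly
when $\|\vec\theta\|_1\vec x=\vec\theta$, and in that case \eqref{eq:force} is
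zero. In other words, PRM and \prmp{} play a forcing action for
$H_{\vec\theta^t}$, and
\begin{equation}\label{eq:orth}
  \ip{\vec\theta^t}{\vec u^t}=0\qquad\text{for all }t .
\end{equation}

\citet{Farina21} play $\Gamma$ by forcing $H_{\tilde{\vec\theta}^t}$, where
$\tilde{\vec\theta}^t$ is chosen by predictive FTRL or OMD
\citep{Rakhlin13,Syrgkanis15}. These are run with domain $\bbR^n_{\ge0}$,
regularizer $\frac12\|\cdot\|^2$, step size $\eta>0$, losses $-\vec u^t$, and
predictions $-\vec v^t$. In terms of
\[
  P_\eta(\vec c,\vec g)=\argmin_{\vec w\ge\vec0}
  \Big\{-\ip{\vec g}{\vec w}+\frac1{2\eta}\|\vec w-\vec c\|^2\Big\},
\]
the two rules are
\begin{align*}
  \text{FTRL:}\quad&
  \tilde{\vec\theta}^t
    =P_\eta\Big(\vec0,\ \sum_{\tau<t}\vec u^\tau+\vec v^t\Big);\\
  \text{OMD:}\quad&
  \tilde{\vec\theta}^t=P_\eta(\tilde{\vec z}^{t-1},\vec v^t),\qquad
  \tilde{\vec z}^t=P_\eta(\tilde{\vec z}^{t-1},\vec u^t),\qquad
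  \tilde{\vec z}^0=\vec0 .
\end{align*}
When comparing two algorithms, we let them make the same arbitrary choice in
rounds where the normal vector is zero.

\section{Predictive RM and \rmp{}, One Action at a Time}

The following is Theorem~3 of \citet{Farina21}, with its factor $\sqrt2$ replaced
by $1$.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] For every $\eta>0$, playing $\Gamma$ with predictive FTRL gives the
iterates of PRM, and playing it with predictive OMD gives the iterates of
\prmp{}.
\item[(ii)] For all $T$ and all $\xhat\in\Delta^n$, both PRM and \prmp{} satisfy
\[
  R^T(\xhat)\le\Big(\sum_{t=1}^T\|\vec u^t-\vec v^t\|^2\Big)^{1/2}.
\]
In particular, both are regret minimizers for $\Delta^n$.
\end{enumerate}
\end{theorem}

The work is done by the next lemma. In it, $z$ is the stored regret of one
action, $v$ is the predicted increment, and $u$ is the actual increment.

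\begin{lemma}\label{lem:scalar}
For all real numbers $z,u,v$,
\[
  [z+u]_+^2\ \le\ [z]_+^2+(u-v)^2+2u\,[z+v]_+ .
\]
\end{lemma}

\begin{proof}
If $z+v\le0$, then $z+u\le u-v$, so $[z+u]_+^2\le(u-v)^2$. If $z+v>0$, then
\[
  (z+u)^2=(z^2-v^2)+(u-v)^2+2u(z+v),
\]
and $z^2-v^2\le[z]_+^2$, because either $z\ge0$ or $0<-z<v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Minimizing in each coordinate gives
$P_\eta(\vec c,\vec g)=[\vec c+\eta\vec g]_+$. Suppose the iterates agree before
round $t$. For FTRL, this formula gives
$\tilde{\vec\theta}^t=\eta\vec\theta^t$. For OMD, it gives
$\tilde{\vec z}^\tau=\eta\vec z^\tau$ successively for $\tau<t$, and so again
$\tilde{\vec\theta}^t=\eta\vec\theta^t$. The halfspace to be forced is therefore
$H_{\vec\theta^t}$, and by \eqref{eq:force} the iterates agree in round $t$.

(ii) In both algorithms, $[\vec z^t]_+=[\vec z^{t-1}+\vec u^t]_+$ and
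$\vec z^T\ge\sum_{t\le T}\vec u^t$. Sum Lemma~\ref{lem:scalar} over the $n$
actions. The last terms add up to $2\ip{\vec\theta^t}{\vec u^t}$, which is zero by
\eqref{eq:orth}, so
\[
  \|[\vec z^t]_+\|^2\le\|[\vec z^{t-1}]_+\|^2+\|\vec u^t-\vec v^t\|^2 .
\]
Now sum over $t$, starting from $\vec z^0=\vec0$:
\[
  R^T(\xhat)\le\ip{\xhat}{\vec z^T}\le\max_i z_i^T\le\|[\vec z^T]_+\|
  \le\Big(\sum_{t=1}^T\|\vec u^t-\vec v^t\|^2\Big)^{1/2}.
\]
If all entries of the losses and predictions lie in $[-B,B]$, the right side is
at most $4B\sqrt{nT}$.
\end{proof}

The proof never uses the formula for $\vec v^t$, so any prediction of $\vec u^t$
is allowed. Part~(ii) also holds, with the same proof, for every update satisfying
$\vec z^{t-1}+\vec u^t\le\vec z^t\le[\vec z^{t-1}+\vec u^t]_+$. This includes
discounting the negative regrets, as \citet{Brown19} do, while leaving the
positive ones unchanged. No constant below $1$ works for all $n$
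(Appendix~\ref{app:tight}).

\paragraph{Comparison with the potential-based proof.}
For $F(\vec z)=\|[\vec z]_+\|^2$, the argument of
\citet[Theorems~1 and~4]{DOrazio21} chains two inequalities,
\begin{align*}
  F(\vec z+\vec u)&\le F(\vec z+\vec v)
     +\ip{\nabla F(\vec z+\vec v)}{\vec u-\vec v}+\|\vec u-\vec v\|^2
     &&\text{(smoothness)},\\
  F(\vec z+\vec v)&\le F(\vec z)+\ip{\nabla F(\vec z+\vec v)}{\vec v}
     &&\text{(convexity)}.
\end{align*}
Both are hypotheses of their framework, and each has to be verified for this $F$.
In one dimension their sum is Lemma~\ref{lem:scalar}, so the inequality itself is
implicit in their work. The simplification is that the sum is easier to prove
directly than through its two parts. Up to a change of variables, smoothness is
the special case $v=0$ of the lemma, and convexity is the special case $u=v$. One
two-case check, of the size needed for smoothness alone, thus replaces both
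verifications and the passage through $F(\vec z+\vec v)$. Their framework, on the
other hand, covers other potentials and other notions of regret, which we do not
treat.

\section{Predictive Blackwell Approachability Without Cones}

\citet[Proposition~3]{Farina21} also give a predictive guarantee for a general
target set, by lifting the set to a cone and running FTRL with a step size that
depends on the horizon. Neither step is needed. It is enough to run the original
strategy of \citet{Blackwell56} at the \emph{predicted} average payoff.

Consider an approachability game with a nonempty closed convex target
$S\subseteq\bbR^d$, in which every halfspace containing $S$ can be forced. Write
$\vec u^t$ for the payoff in round $t$, $\vec v^t$ for its prediction, and
$\vec s^t=\sum_{\tau\le t}\vec u^\tau$. In round $t$, let $\vec p^t$ be the point
of $S$ nearest to $(\vec s^{t-1}+\vec v^t)/t$, and put
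\[
  \vec\theta^t=\vec s^{t-1}+\vec v^t-t\,\vec p^t,
  \qquad
  H^t=\{\vec w:\ip{\vec\theta^t}{\vec w-\vec p^t}\le0\}.
\]
Since $\vec p^t$ is a projection onto a convex set, $H^t\supseteq S$. Play an
action that forces $H^t$, or any action if $\vec\theta^t=\vec0$. In the game
$\Gamma$ this strategy is PRM. The proof of its guarantee is in
Appendix~\ref{app:blackwell}.

\begin{proposition}\label{prop:blackwell}
For all $T\ge1$, this strategy satisfies
\[
  \min_{\vec q\in S}\Big\|\frac{\vec s^T}{T}-\vec q\Big\|
  \le\frac{\sqrt{V}}{T}\le\frac1{\sqrt T}\Big(1+\frac{2V}{T}\Big),
  \qquad\text{where } V=\sum_{t=1}^T\|\vec u^t-\vec v^t\|^2 .
\]
\end{proposition}

The last expression is the bound stated by \citet{Farina21}.

\section{Conclusions and Future Research}

We proved the regret bound of PRM and \prmp{} by summing one scalar inequality.
The connection with FTRL and OMD explains where the algorithms come from, but
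their analysis does not need it. Faster rates in self-play have been shown for
modifications of \prmp{} \citep{Zhang25,Nguyen26}, using bounds that contain a
negative term for the movement of the strategies. It would be interesting to know
whether those bounds can also be proved one action at a time.

\appendix

\section*{Additional Bibliographic Remarks}

\begin{enumerate}
\item Tracking $\|[\vec z^t]_+\|^2$ and using the orthogonality \eqref{eq:orth}
is the classical analysis of RM \citep{Blackwell56,Hart00,CesaBianchi03}. That
the state of \rmp{} dominates the true regret vector comes from the analysis of
\citet{Tammelin15}. The computation in part~(i) of Theorem~\ref{thm:main} is that
of \citet{Farina21}, written more compactly.
\item We do not claim the constant $1$. Besides \citet{DOrazio21}, see
\citet[Theorem~4.1]{Meng25} for \prmp{}. \citet{Flaspohler21} give refined bounds
for PRM and for a different predictive version of \rmp{}.
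\item \citet{Zhang25} analyze a modification of \prmp{}, whose prediction step
preserves the norm of the regret vector, by appealing to the usual analysis of
RM. \citet{Kwon26} extends the route through FTRL and OMD to a broad class of
parameter-free approachability algorithms for conic targets.
\end{enumerate}

\section{Optimality of the Constant}\label{app:tight}

Let $n\ge2$, $T=1$, and $\vec m^1=\vec0$, so that $\vec v^1=\vec0$. Choose an
action $i$ with $p=x_i^1\le1/n$, and let $\vec\ell^1=-\vec e_i$, where $\vec e_i$
is the $i$th unit vector. Then $\vec u^1=\vec e_i-p\vec1$ and
$R^1(\vec e_i)=1-p$. Since $p\le(1-p)/(n-1)$,
\[
  \|\vec u^1-\vec v^1\|^2=(1-p)^2+(n-1)p^2\le\frac{n}{n-1}\,(1-p)^2 .
\]
Hence $R^1(\vec e_i)\ge\sqrt{1-1/n}\;\|\vec u^1-\vec v^1\|>0$, and the factor
tends to $1$ as $n$ grows.

\section{Analysis of Predictive Blackwell Approachability}\label{app:blackwell}

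\begin{proof}[Proof of Proposition~\ref{prop:blackwell}]
Let $D_t=\min_{\vec q\in S}\|\vec s^t-t\vec q\|$, so that $D_0=0$. Fix $t\ge1$,
drop the superscript $t$ from $\vec u,\vec v,\vec p,\vec\theta$, and let
$\vec q\in S$ attain $D_{t-1}$. Put
\[
  \vec w=\vec s^t-t\vec p
  =\big(\vec s^{t-1}-(t-1)\vec q\big)+(t-1)(\vec q-\vec p)+(\vec u-\vec p).
\]
Both $\vec q$ and $\vec u$ lie in $H^t$, so the last two terms have nonpositive
inner product with $\vec\theta$. By Cauchy--Schwarz,
$\ip{\vec\theta}{\vec w}\le\|\vec\theta\|D_{t-1}$. Also
$\vec w-\vec\theta=\vec u-\vec v$. Therefore
\begin{align*}
  D_t^2\le\|\vec w\|^2
  &=\|\vec w-\vec\theta\|^2+2\ip{\vec\theta}{\vec w}-\|\vec\theta\|^2\\
  &\le\|\vec u-\vec v\|^2+2\|\vec\theta\|D_{t-1}-\|\vec\theta\|^2
  \ \le\ \|\vec u-\vec v\|^2+D_{t-1}^2 .
\end{align*}
Summing over $t$ gives $D_T\le\sqrt V$, which is the first inequality. The second
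is $\sqrt a\le1+2a$ with $a=V/T$.
\end{proof}

\end{document}
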